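\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\fin}{f^{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}

\title[Unconditional uniqueness for the Landau--Coulomb equation]{Unconditional Uniqueness for the Homogeneous Landau--Coulomb Equation at and below $L^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homogeneous Landau--Coulomb equation has exactly one weak solution for every finite-energy datum with $\jv^3\fin\in L^{3/2}(\R^3)$. Uniqueness holds among all nonnegative solutions with fixed mass and bounded energy that lie in $L^p_{loc}$ in $(t,v)$ for some $p>4/3$, and hence among all $H$-solutions. The same is true for data bounded by $M(1+|v|^{-2})$ with arbitrary $M$, and for supercritical singularities of order $|v|^{-2-\sigma}$ with $\sigma>0$ small. As consequences, every $H$-solution with nine moments is bounded for positive times, and the $H$-solution is unique for generic data of finite energy and entropy. The proof compares a weak solution with a semilinear heat equation that has the same rough diffusion matrix.
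\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:L}
\partial_t f=\nabla\cdot\big(A[f]\nabla f-f\nabla a[f]\big)=A[f]:\nabla^2f+f^2,\qquad f|_{t=0}=\fin,
\end{equation}
for a probability density $f(t,\cdot)$ on $\R^3$, where
\[
A[f]=K*f,\qquad a[f]=\tr A[f],\qquad K(z)=\frac1{8\pi|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
Our aim is to remove the regularity conditions on the solution from the $L^{3/2}$ uniqueness theorem of Gualdani and Sun \cite{GS}, and to reach data below $L^{3/2}$. Write $\jv=(1+|v|^2)^{1/2}$, and measure the ellipticity generated by a density by the positive number
\[
\gamma[f]=\frac1{8\pi}\inf_{x\in\R^3,\ |\xi|=1}\int|(x-v)\times\xi|^2\jv^{-3}f(v)\,dv .
\]

\begin{main}
There is a universal constant $\eps_*>0$ with the following property. Let $\fin$ be a probability density with finite energy that satisfies one of these conditions:
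\begin{itemize}
\item[(A)] $\displaystyle\limsup_{\kappa\to\infty}\ \kappa^{3/2}\int_{\{\fin>\kappa\}}\jv^{9/2}\,dv<\eps_*\,\gamma[\fin]^{3/2}$;
\item[(B)] $\fin\le M(1+|v|^{-2})$ for some $M<\infty$;
\item[(C)] $\fin$ is bounded outside a ball $B_{r_0}$, and $0<m\le|v|^{2+\sigma}\fin\le M$ in $B_{r_0}$, where $0<\sigma\le\eps_*(m/M)^2$.
\end{itemize}
Then, for every $T>0$, \eqref{eq:L} has exactly one weak solution on $[0,T]$. It is an $H$-solution, and $\sup_{0<t\le T}t\|f(t)\|_{L^\infty}<\infty$.
\end{main}

The upper limit in (A) is zero whenever $\fin\in L^{3/2}_3+L^\infty$.

To define weak solutions, let $k(z)=\nabla\cdot K(z)=-z/(4\pi|z|^3)$ and
\[
\Q\phi(v,v_*)=K(v-v_*):\nabla^2\phi(v)+k(v-v_*)\cdot\big(\nabla\phi(v)-\nabla\phi(v_*)\big).
\]
A \emph{weak solution} on $[0,T]$ is a family of probability densities $f(t)$ with bounded second moments such that $f\in L^p_{loc}([0,T]\times\R^3)$ for some $p>4/3$ and
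\begin{equation}\label{eq:weak}
\int f(t)\phi=\int\fin\phi+\int_0^t\!\iint f(s,v)f(s,v_*)\,\Q\phi\;dv\,dv_*\,ds
\end{equation}
for all $\phi\in C^2_c(\R^3)$ and $t\in[0,T]$. The last integral converges by the Hardy--Littlewood--Sobolev (HLS) inequality, because $|\Q\phi|\le C\|\nabla^2\phi\|_\infty|v-v_*|^{-1}$ and $\|f\|_{L^{6/5}(B)}^2\le\int_Bf^{4/3}$ on every ball $B$. No entropy inequality and no derivative of $f$ are required. Every $H$-solution is a weak solution with $p=5/3$; see Section~\ref{sec:tech}.

Villani \cite{V} constructed $H$-solutions for all data of finite energy and entropy. Following the work of Guillen and Silvestre \cite{GuS}, solutions that are smooth for $t>0$ were constructed from rough data in \cite{GGL,Ji,DGGL}. Most uniqueness results restrict the class of solutions. Fournier \cite{F} works in $L^1_tL^\infty_v$, and \cite{CG,ABDL} use subcritical or Prodi--Serrin type conditions. Gualdani and Sun \cite{GS} assume $f\in C_tL^{3/2}_{k_0}$ with $k_0\ge5$, together with a weighted $L^2_{t,v}$ bound on $\nabla f^{3/4}$. They ask whether the gradient bound can be dropped. He, Ji and Luo \cite{HJL} work in a logarithmically strengthened version of $H^{-1/2}$. The only earlier result we know that covers all $H$-solutions is that of Tabary \cite{T}. It requires a $C^{2+\delta}$ datum lying between two multiples of a Maxwellian.

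The Main Theorem adds to these results in two ways. First, it is unconditional. In the setting of \cite{GS}, both conditions on the solution can be dropped and the weight lowered from $5$ to $3$. Second, it passes the exponent $3/2$. The data in (C) belong neither to $L^q$ for $q\ge3/(2+\sigma)$, nor to weak $L^{3/2}$, nor to $H^{-1/2}$. Uniqueness below $L^{3/2}$ is described as open in \cite{GGN}, and it fails for $\partial_tu=\Delta u+u^2$ \cite{HW}.

We draw two consequences for general data.

\begin{thm}\label{thm:H}
\textup{(i)} Every $H$-solution with $\fin\in L^1_9$ is bounded on $[\tau,T]\times\R^3$ for all $0<\tau<T$. Two such solutions that agree at one positive time agree at all later times.

\textup{(ii)} Let $\mathcal X$ be the complete metric space of probability densities in $L^1_2\cap L\log L$, or in $L^1_2\cap L^q$ for a fixed $q\in(1,3/2)$. The data with exactly one global $H$-solution contain a dense $G_\delta$ subset of $\mathcal X$.
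\end{thm}

The method also reaches the endpoint left open in \cite{HJL}. There, solutions in the class below are constructed for data in $H^{-1/2}_3\cap L^1_7\cap L\log L$, but their uniqueness requires an extra logarithmic derivative.

\begin{thm}\label{thm:Hm}
For a given datum there is at most one weak solution such that $\jv^3f\in C([0,T];H^{-1/2})$ and $\sup_{0<t\le T}t\|f(t)\|_{L^\infty}<\infty$.
\end{thm}

The statement one would most like to have is uniqueness for \emph{every} datum of finite energy and entropy. We neither prove nor disprove it. Our argument needs $t\|f(t)\|_{L^\infty}$ to be small near $t=0$, so it does not reach all of $L^q$ for any $q<3/2$, nor all $\sigma<1$ in (C). Theorem~\ref{thm:H} is our partial result in this direction.

\smallskip
\noindent\textbf{Methodology.}
Given an arbitrary weak solution $f$, we freeze its diffusion matrix and solve
\[
\partial_tu=A[f]:\nabla^2u+u^2,\qquad u(0)=\min(\fin,N).
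\]
Since $\nabla^2:A[f]=-f\le0$, Nash's method \cite{N} applies to $A[f]:\nabla^2$ however rough $f$ is. An iteration in the style of Weissler \cite{W} then gives $u\le C\eps/t$ with $\eps$ small. A Kato-type inequality, which we prove by a variant of the DiPerna--Lions commutator argument \cite{DL}, shows that $\|(f-u)_+\|_{L^1}$ grows at rate at most $\|u\|_{L^\infty}$. This quantity is $O(N^{-1/4})$ at $t=0$ and is amplified by a factor $O(N^{C\eps})$. Letting $N\to\infty$ gives $f\le C\eps/t$.

The smallness needed here is relative to the ellipticity of $A[f]$, and a singular datum makes $A[f]$ large near its own singularity. This is what allows (B) and (C).

We then compare two solutions in a negative Sobolev norm, as in \cite{GS,HJL}. The norm $\|(I-\Delta)^{-1}(\jv^2(f-g))\|_{L^2}$ of \cite{GS} is replaced by $\|A[f-g]\|_{L^2}$, for which there is an exact energy identity. Bounded parts of the solutions are treated by Yudovich's argument \cite{Y}. The Baire argument for Theorem~\ref{thm:H}(ii) follows the one used for the two-dimensional Euler equations in \cite{Li,Ga}.

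To pass from short times to all times in the Main Theorem, and hence in Theorem~\ref{thm:H}(i), we use an a priori bound from the recent preprint of Xu \cite{X}. Nothing else depends on it. In particular Theorem~\ref{thm:local}, which already contains the theorem of \cite{GS}, does not.

\smallskip
\noindent\textbf{Notation.}
We write $g\in L^q_s$ when $\jv^sg\in L^q$, and similarly for $H^{-1/2}_s$. The norm of $L^q(\R^3)$ is $\|\cdot\|_q$. Unless stated otherwise, $C$ and $c$ are universal constants. The constant $C_f$ may depend on the datum, the solution and the parameter $\eps$ of Section~\ref{sec:apriori}, but not on $t,\tau,N,\delta$. We use $\nabla\cdot A[f]=\nabla a[f]$ and $-\Delta a[f]=f$ throughout, and set
\[
L_f\phi=A[f]:\nabla^2\phi+2\nabla a[f]\cdot\nabla\phi,\qquad\text{so that}\qquad L_f^*u=A[f]:\nabla^2u+fu .
\]

\section{Technical Lemmas}\label{sec:tech}

An $H$-solution conserves mass and momentum, has energy at most the initial energy, and satisfies the entropy dissipation inequality from time $0$. We quote three results.
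\begin{itemize}
\item[(R1)] Every datum of finite energy and entropy has a global $H$-solution \cite{V}. Every $H$-solution satisfies \eqref{eq:weak}, and $\int_0^T\|\jv^{-3}f\|_3\,dt$ is bounded in terms of $T$ and upper bounds for the initial energy and entropy \cite[Theorem 1, Corollary 1.1]{D}. Moments that are finite initially stay bounded on $[0,T]$ \cite[Lemmas 7, 8]{CDH}.
\item[(R2)] Every probability density in $C_c^\infty$ has a global classical solution, which is in the Schwartz class for $t>0$ \cite[Theorem 1.2]{GuS}.
\item[(R3)] A smooth, rapidly decaying solution with mass $1$, momentum $0$, second moment $3$ and initial entropy at most $H$ satisfies $\sup_{\tau\le t\le T}\|f(t)\|_\infty\le C(H,\tau,T)$ for $0<\tau<T$ \cite[Theorem 1.1]{X}.
\end{itemize}
Since $\int_Bf^{5/3}\le\|f\|_{L^3(B)}$, (R1) shows that $H$-solutions are weak solutions with $p=5/3$. By \eqref{eq:weak} and the energy bound, every weak solution is narrowly continuous in time.

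Fix a smooth radial function $\psi$, nondecreasing in $|z|$, with $\psi=0$ on $B_1$ and $\psi=1$ outside $B_2$. Put $A^\rho[f]=(\psi(\cdot/\rho)K)*f$. Part (a) of the next lemma is a form of the usual ellipticity bound \cite{DV}.

\begin{lem}\label{lem:ell}
Let $f$ be a weak solution.

\textup{(a)} The function $\gamma[f(t)]$ is positive and continuous, and $A[f(t)]\ge\gamma[f(t)]\jv^{-3}I$.

\textup{(b)} $A^\rho[f]$ is continuous in $(t,v)$. If $\xi\cdot A[f]\xi\in(\Lambda,\infty]$ for all $|\xi|=1$ on a compact set of $(t,v)$, then $A^\rho[f]>\Lambda I$ on that set for all small $\rho$.
\end{lem}

\begin{proof}
The lower bound follows from $\xi\cdot K(z)\xi=|z\times\xi|^2/(8\pi|z|^3)$ and $|v-v_*|\le\jv\langle v_*\rangle$. The infimum over $x$ in $\gamma[f]$ is attained at the barycenter of $\jv^{-3}f$. Hence $\gamma[f]$ is a continuous function of the moments of $\jv^{-3}f$ of order at most two, and these are narrowly continuous. It is positive because a density is not supported on a line.

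In (b) the kernel is bounded and uniformly continuous, and $\xi\cdot A^\rho[f]\xi$ increases to $\xi\cdot A[f]\xi$ as $\rho\downarrow0$. The claim follows by compactness.
\end{proof}

The next lemma is the only place where the local $L^p$ assumption is needed beyond making sense of \eqref{eq:weak}.

\begin{lem}[Comparison]\label{lem:comp}
Let $f$ be a weak solution on $[0,T]$. Let $u\ge0$ be bounded and let $S\in L^1_{loc}([0,T]\times\R^3)$. Suppose that $\partial_tu=L_f^*u+S$, in the sense that
\[
\int u(t)\phi=\int u(0)\phi+\int_0^t\!\int(uL_f\phi+S\phi)\qquad\text{for all }\phi\in C^2_c,\ t\in[0,T].
\]
Then
\begin{equation}\label{eq:comp}
\|(f-u)_+(t)\|_1\le\|(f-u)_+(0)\|_1+\int_0^t\!\int_{\{f\ge u\}}S_- .
\end{equation}
In particular, if $S=u^2-fu$, then
\begin{equation}\label{eq:comp2}
\|(f-u)_+(t)\|_1\le\|(f-u)_+(0)\|_1\exp\int_0^t\|u(s)\|_\infty\,ds .
\end{equation}
\end{lem}

\begin{proof}
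Constants in this proof may depend on $f$, $u$ and the cutoff $\chi$ below.

\smallskip
\emph{Step 1: the mollified equation.} Choose an integer $n\ge6$ with $\frac43+\frac2n\le p$. Let $\eta=c_nd^{\,n}$, where $d(y)=(1-|y|^2)_+$ and $\int\eta=1$. For $|y-y_*|\le2$ we have
\[
|\nabla^2\eta|\le Cd^{\,n-2},\qquad|\nabla\eta(y)-\nabla\eta(y_*)|\le C|y-y_*|\max(d(y),d(y_*))^{n-2}.
\]
As $n-2\ge2n/3$, for such $y,y_*$ it follows that
\begin{equation}\label{eq:eta}
|\nabla\eta|\le C\eta^{1-1/n},\qquad|\Q\eta(y,y_*)|\le C\,\frac{\eta(y)^{2/3}+\eta(y_*)^{2/3}}{|y-y_*|}.
\end{equation}

Let $0<\rho<1/3$ and $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$. Put $g=u-f$, $g_\rho=\eta_\rho*g$, $S_\rho=\eta_\rho*S$ and $A^\rho=A^\rho[f]$. Since $K(z)z=0$ and $\psi$ is radial, $b^\rho:=\nabla\cdot A^\rho=(\psi(\cdot/\rho)k)*f$. Test both equations with $\eta_\rho(x-\cdot)$, and split the kernels by means of $\psi(\cdot/\rho)$. This gives
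\begin{equation}\label{eq:moll}
\partial_tg_\rho=\nabla\cdot\big(A^\rho\nabla g_\rho-b^\rho g_\rho+r_\rho\big)+e_\rho+S_\rho .
\end{equation}
The remainder from the far interactions is
\[
r_\rho(x)=\int g(v)\Big[\big(A^\rho(v)-A^\rho(x)\big)\nabla\eta_\rho(x-v)+\big(b^\rho(x)-2b^\rho(v)\big)\eta_\rho(x-v)\Big]dv .
\]
In terms of $F(y)=f(t,x+\rho y)$ and $U(y)=u(t,x+\rho y)$, the near interactions give $e_\rho(x)=\mathcal N_1(U,F)-\mathcal N_2(F,F)$, where
\begin{align*}
\mathcal N_1(U,F)&=\iint(1-\psi(y-y_*))\,U(y)F(y_*)\big[K(y-y_*):\nabla^2\eta(y)+2k(y-y_*)\cdot\nabla\eta(y)\big],\\
\mathcal N_2(F,F)&=\iint(1-\psi(y-y_*))\,F(y)F(y_*)\,\Q\eta(y,y_*).
\end{align*}
All powers of $\rho$ have cancelled, and only the values of $U$ and $F$ on $B_3$ enter.

\smallskip
\emph{Step 2: the remainders.} Let $E_\rho=\{g_\rho>0\}$. We claim that
\begin{equation}\label{eq:rem}
\big(|r_\rho|^2+|e_\rho|\big)1_{E_\rho}\to0\quad\text{in }L^1_{loc}([0,T]\times\R^3)\text{ as }\rho\to0 .
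\end{equation}
Set
\[
\Gamma(t,x)=1+\sup_{0<r\le1}\Big(\frac1{|B_r|}\int_{B_r(x)}f^{4/3}\Big)^{3/4},\qquad G=|\cdot|^{-2}*f .
\]
The maximal theorem gives $\Gamma\in L^p_{loc}$. Splitting the integral that defines $G$ at radius $\Gamma^{-1/3}$ gives $G\le C\Gamma^{2/3}$.

On $E_\rho$ we have $\int\eta F\le\|u\|_\infty$. For $|v-x|\le\rho$ we have $|\nabla A^\rho(v)|\le CG(x)$, because $|v-v_*|\ge\rho$ implies $|x-v_*|\le2|v-v_*|$. Hence, by \eqref{eq:eta} and H\"older's inequality, on $E_\rho$,
\[
|r_\rho|\le CG\Big(1+\|\eta F\|_1^{1-1/n}\|F\|_{L^1(B_1)}^{1/n}\Big)\le C\,\Gamma^{2/3+1/n}.
\]
Young's inequality gives $|\mathcal N_1(U,F)|\le C\|U\|_{L^4(B_3)}\|F\|_{L^{4/3}(B_3)}\le C\Gamma$. By \eqref{eq:eta}, HLS and H\"older's inequality, on $E_\rho$,
\[
|\mathcal N_2(F,F)|\le C\|\eta^{2/3}F\|_{12/11}\|F\|_{L^{4/3}(B_3)}\le C\|\eta F\|_1^{2/3}\|F\|_{L^{4/3}(B_3)}^{4/3}\le C\,\Gamma^{4/3}.
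\]
So the function in \eqref{eq:rem} is dominated by $C\Gamma^p$, and it suffices to show that it tends to $0$ almost everywhere.

For a.e.\ $(t,x)$ we have $G(t,x)<\infty$, $F\to f(t,x)$ in $L^{4/3}(B_3)$, and $U\to u(t,x)$ in $L^4(B_3)$. The bilinear forms $\mathcal N_1,\mathcal N_2$ are continuous in these norms. They vanish on constants because $\int\nabla\eta=0$ and $\int\nabla^2\eta=0$. Thus $e_\rho\to0$. By dominated convergence, $\nabla A^\rho(x+\rho y)\to(\nabla K*f)(x)$ uniformly in $|y|\le1$. Since $-\int y_i\partial_j\eta=\delta_{ij}$, we get
\[
r_\rho\to g\,\big(\nabla\cdot A[f]-\nabla a[f]\big)=0 .
\]
This proves \eqref{eq:rem}.

\smallskip
\emph{Step 3: conclusion.} Let $0\le\chi\in C_c^2$. Define $\beta$ by $\beta(0)=0$ and $\beta'(s)=\min(s_+/\delta,1)$. Multiplying \eqref{eq:moll} by $\chi\beta'(g_\rho)$ gives
\begin{align*}
\frac d{dt}\int\chi\beta(g_\rho)={}&-\int\chi\beta''\,\nabla g_\rho\cdot\big(A^\rho\nabla g_\rho-b^\rho g_\rho+r_\rho\big)\\
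&+\int\big[\beta\,A^\rho:\nabla^2\chi+(\beta+g_\rho\beta')\,b^\rho\cdot\nabla\chi\big]+\int\beta'\,\big[\chi S_\rho+\chi e_\rho-r_\rho\cdot\nabla\chi\big],
\end{align*}
where $\beta,\beta',\beta''$ are evaluated at $g_\rho$. By Lemma~\ref{lem:ell}, $A^\rho\ge cI$ on $[0,T]\times\operatorname{supp}\chi$ for small $\rho$. The first term is therefore at most
\[
C\delta\int\chi G^2+\frac C\delta\int_{E_\rho}\chi|r_\rho|^2 ,
\]
and $G^2\le C\Gamma^{4/3}$ is locally integrable in $(t,x)$. The functions $\beta$ and $g_\rho\beta'$ are bounded by $\|u\|_\infty$. Integrate in time, let $\rho\to0$ using \eqref{eq:rem}, and then let $\delta\to0$. We obtain
\[
\int\chi\,g_+(t)\le\int\chi\,g_+(0)+\int_0^t\!\int\big(g_+L_f\chi+\chi S1_{\{u>f\}}\big).
\]
Subtract this from the equation for $u$. With $h=\min(u,f)=u-g_+$,
\[
\int\chi\,h(t)\ge\int\chi\,h(0)+\int_0^t\!\int\big(hL_f\chi-\chi S_-1_{\{f\ge u\}}\big).
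\]
The function $h$ is bounded in $L^1\cap L^\infty$, so $\int h\,(a[f]+|\nabla a[f]|)\le C$. We may therefore take $\chi=1-\psi(\cdot/R)$ and let $R\to\infty$. Since $\int h=1-\|(f-u)_+\|_1$, this gives \eqref{eq:comp}. If $S=u^2-fu$, then $S_-=u(f-u)_+$, and \eqref{eq:comp2} follows from Gr\"onwall's inequality.
\end{proof}

Taking $u=\kappa/(1-\kappa t)$ in \eqref{eq:comp2}, we find that every weak solution satisfies
\begin{equation}\label{eq:level}
\int(f(t)-2\kappa)_+\le2\int(\fin-\kappa)_+\qquad\text{for }0\le t\le\frac1{2\kappa}.
\end{equation}

\begin{lem}\label{lem:compact}
\textup{(a)} Let $f_j$ be $H$-solutions on $[0,T]$ whose data have bounded energy and entropy and converge to $\fin$ in $L^1$. Then a subsequence converges narrowly, uniformly in $t$, to a weak solution with datum $\fin$.

\textup{(b)} Every datum of finite energy and entropy has a weak solution on $[0,T]$ that is bounded on $[\tau,T]\times\R^3$ for each $\tau>0$.
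\end{lem}

\begin{proof}
(a) By (R1), $f_j$ is bounded in $L^{5/3}_{loc}$. For a ball $B$, Young's and H\"older's inequalities give
\[
\iint_{B\times B,\ |v-v_*|\le2\rho}\frac{f_j(v)f_j(v_*)}{|v-v_*|}\le C\rho^{1/5}\|f_j\|_{L^{5/4}(B)}^2\le C\rho^{1/5}\|f_j\|_{L^{5/3}(B)} .
\]
With $\rho=1$, this shows that the functions $t\mapsto\int f_j\phi$ are equicontinuous. The energy and entropy bounds then give a subsequence converging uniformly in $t$ to a family of probability densities in $L^{5/3}_{loc}$. The function $\psi((v-v_*)/\rho)\Q\phi$ is bounded and continuous, and the rest of the integral in \eqref{eq:weak} is $O(\rho^{1/5})$ uniformly in $j$. So \eqref{eq:weak} passes to the limit.

(b) By translation and scaling we may assume the normalization in (R3). Approximate the datum in $L^1$ by normalized densities in $C_c^\infty$ with bounded entropy. Apply (R3), from time $\tau/2$, to the solutions given by (R2), and use (a).
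\end{proof}

\section{\textit{A Priori} Estimates}\label{sec:apriori}

In this section $\eps\in(0,1)$ is a small universal constant, fixed at the end. The constants $C$ do not depend on it. Conditions (A)--(C) enter only through the following lemma, which is proved in Appendix~\ref{app}. Given positive weights $\lambda_\tau$, we write
\[
\|g\|_{q,\tau}=\Big(\int|g|^q\lambda_\tau^{-3/2}\,dv\Big)^{1/q},\qquad w_\tau=|\nabla\log\lambda_\tau|^2+|\nabla^2\log\lambda_\tau| .
\]
We also write $f_\delta$ for the standard mollification of $f$ in $v$ at scale $\delta\in(0,1)$.

\begin{lem}\label{lem:weights}
Let $\eps_*$ be small enough in terms of $\eps$, and let $\fin$ satisfy \textup{(A)}, \textup{(B)} or \textup{(C)}. Then
\begin{equation}\label{eq:tail}
\int(\fin-N)_+\le C_fN^{-1/4}\qquad\text{for large }N .
\end{equation}
There are also $\kappa_0,r_*>0$ and smooth weights $\lambda_\tau$, $0<\tau\le1$, that depend only on $\fin$ and $\eps$ and have the following properties. Each $\lambda_\tau$ is comparable to $\jv^{-3}$, and $w_\tau$ is bounded, locally uniformly in $\tau$. For every weak solution $f$ with datum $\fin$ there is $\tau_0\in(0,1]$ such that, whenever $0\le t\le\tau\le\tau_0$ and $\tau>0$:
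\begin{itemize}
\item[(W1)] $A[f(t)]\ge\lambda_\tau I$.
\item[(W2)] $\lambda_\tau\le\lambda_t\le(\tau/t)^{1/12}\lambda_\tau$ if $t>0$.
\item[(W3)] For each $\delta\in(0,1)$, $(a[f_\delta(t)]+3)\,w_\tau\le C/\tau+V$ for some $V$ with $\|V\|_{3/2,\tau}\le\eps$.
\item[(W4)] $(\fin-\kappa_0)_+=g_1+g_2$, where $g_i\ge0$, $\|g_1\|_{5/2,\tau}\le\eps\tau^{-2/5}$ and $\|g_2\|_{5/4,\tau}\le\eps\tau^{1/5}$.
\item[(W5)] $\lambda_\tau(v_*)\le2\lambda_\tau(v)\big(1+|v-v_*|/\sqrt{\tau\lambda_\tau(v)}\,\big)^{1/6}$ for $|v-v_*|\le r_*$.
\end{itemize}
\end{lem}

In the next two subsections, $\fin$ and $f$ are as in this lemma.

\subsection{The linear equation}
The matrix $\mathcal A=A[f_\delta]+\delta I$ is uniformly elliptic, continuous in $t$, and smooth in $v$ with bounded derivatives. Let $P_{s,t}$ be the solution operator of $\partial_tU=\mathcal A:\nabla^2U$. It preserves positivity, satisfies $P_{s,t}1=1$, and has Gaussian bounds that justify the integrations by parts below. By (W1),
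\begin{equation}\label{eq:Adelta}
\mathcal A\ge\tfrac12\lambda_\tau I\quad\text{on }[0,\tau]
\end{equation}
once $\delta$ is small, uniformly for $\tau$ in a compact subset of $(0,\tau_0]$.

\begin{lem}\label{lem:lin}
Assume \eqref{eq:Adelta}. For $0\le s<t\le\tau\le\tau_0$ and $g\ge0$,
\begin{gather*}
\|P_{s,t}g\|_{5/2,\tau}\le C\|g\|_{5/2,\tau},\qquad\|P_{s,t}g\|_{5/2,\tau}\le C(t-s)^{-3/5}\|g\|_{5/4,\tau},\\
\|P_{s,t}g\|_\infty\le C(t-s)^{-3/5}\|g\|_{5/2,\tau}.
\end{gather*}
\end{lem}

\begin{proof}
Let $U(t)=P_{s,t}g$, $\mu=\lambda_\tau^{-3/2}$, $q\ge5/4$, $\varphi=U^{q/2}$ and $y_q=\int U^q\mu$. Then
\[
y_q'=\int\mu\,\mathcal A:\nabla^2(\varphi^2)-\frac{4(q-1)}q\int\mu\,\mathcal A\nabla\varphi\cdot\nabla\varphi .
\]
Integrating by parts and using $\nabla^2:\mathcal A=-f_\delta$, we find
\[
\int\mu\,\mathcal A:\nabla^2(\varphi^2)=-\int f_\delta\,\varphi^2\mu-4\int\varphi\,\mathcal A\nabla\varphi\cdot\nabla\mu-\int\varphi^2\mathcal A:\nabla^2\mu .
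\]
The first term on the right is nonpositive, and no derivative of $\mathcal A$ appears in the others. By the Cauchy--Schwarz inequality and $4(q-1)/q\ge4/5$,
\[
y_q'\le-\frac25\int\mu\,\mathcal A\nabla\varphi\cdot\nabla\varphi+C\int(\tr\mathcal A)\,w_\tau\varphi^2\mu .
\]
Sobolev's inequality for $\lambda_\tau^{-1/4}\varphi$ gives $\|\varphi\|_{6,\tau}^2\le C\int\lambda_\tau(|\nabla\varphi|^2+w_\tau\varphi^2)\mu$. Combining this with \eqref{eq:Adelta} and (W3), for $\eps$ small we obtain
\[
y_q'\le-c\,\|U^{q/2}\|_{6,\tau}^2+\frac C\tau\,y_q ,
\]
with constants independent of $q$. In particular $y_q(t)\le Cy_q(s)$, which gives the first estimate.

H\"older's inequality gives $\|U^q\|_{6,\tau}^2\ge y_{2q}^{5/3}y_q^{-4/3}$. Inserting this in the inequality for $y_{2q}$ and integrating yields
\[
y_{2q}(t)\le C(t-s)^{-3/2}y_q(s)^2 .
\]
The case $q=5/4$ is the second estimate. For the third, iterate with $q=2^j\cdot\frac52$ on consecutive time intervals of length $2^{-j-1}(t-s)$, $j\ge0$.
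\end{proof}

\subsection{Bounds for an arbitrary weak solution}

\begin{prop}\label{prop:bound}
Let $\tau_1=\min(\tau_0,\eps/(8\kappa_0))$ and $\tilde f=(f-2\kappa_0)_+$. For $0<t\le\tau_1$,
\begin{gather}
\|f(t)\|_\infty\le C\eps/t,\qquad\|\tilde f(t)\|_{5/2,t}\le C\eps\,t^{-2/5},\label{eq:b1}\\
|\nabla A[\tilde f(t)]|^2\le\big(C\eps^2/t+C_f\big)\lambda_t .\label{eq:b2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the semilinear problem.} Fix a large $N$. Let $u_{in}=\min(\fin,N)$ and $U_{in}=(u_{in}-\kappa_0)_+$. On $[0,\tau_1]$ define
\[
u^0=0,\qquad u^{j+1}(t)=P_{0,t}u_{in}+\int_0^tP_{s,t}\big(u^j(s)^2\big)\,ds,\qquad U^j=(u^j-2\kappa_0)_+ .
\]
The sequence $u^j$ is increasing. Since $u_{in}\le\kappa_0+U_{in}$, $(u^j)^2\le8\kappa_0^2+2(U^j)^2$ and $8\kappa_0t\le1$, we have
\begin{equation}\label{eq:duh}
U^{j+1}(t)\le P_{0,t}U_{in}+2\int_0^tP_{s,t}\big(U^j(s)^2\big)\,ds .
\end{equation}
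We estimate
\[
Y_j=\sup_{0<t\le\tau_1}t^{2/5}\|U^j(t)\|_{5/2,t},\qquad Z_j=\sup_{0<t\le\tau_1}t\|u^j(t)\|_\infty .
\]

For $t\le1/(2N)$, induction gives $u^j\le N/(1-Nt)\le2N$ and $U^j\le e^{4Nt}P_{0,t}U_{in}$. By (W2) and Lemma~\ref{lem:lin} with $\tau=\tau_0$, it follows that $\|U^j(t)\|_{5/2,t}\le C\|U_{in}\|_{5/2,\tau_0}$. This is finite by (W4) and the bound $U_{in}\le N$. So there is $t_N\in(0,\tau_1)$, independent of $j$ and of small $\delta$, such that times $t\le t_N$ contribute at most $\eps$ to $Y_j$ and $Z_j$.

Now take $\delta$ so small that \eqref{eq:Adelta} holds for all $\tau\in[t_N,\tau_0]$. For $t\ge t_N$ we use Lemma~\ref{lem:lin} with $\tau=t$. By (W4), $\|P_{0,t}U_{in}\|_{5/2,t}\le C\eps t^{-2/5}$. By (W2),
\[
\|U^j(s)^2\|_{5/4,t}=\|U^j(s)\|_{5/2,t}^2\le(t/s)^{1/10}s^{-4/5}Y_j^2 .
\]
Since $\int_0^t(t-s)^{-3/5}(t/s)^{1/10}s^{-4/5}ds=Ct^{-2/5}$, \eqref{eq:duh} gives
\[
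Y_{j+1}\le C\eps+CY_j^2 .
\]
Duhamel's formula from time $t/2$ gives
\[
u^{j+1}(t)\le2\kappa_0+P_{t/2,t}U^{j+1}(t/2)+Z_j^2\int_{t/2}^ts^{-2}ds,
\]
and hence $Z_{j+1}\le\eps+CY_{j+1}+Z_j^2$. For $\eps$ small, induction shows that $Y_j+Z_j\le C\eps$ for all $j$.

The limit $u=\lim_ju^j$ solves $\partial_tu=\mathcal A:\nabla^2u+u^2$ and satisfies
\begin{equation}\label{eq:u}
u\le2N\ \text{ for }t\le\tfrac1{2N},\qquad u\le C\eps/t,\qquad\|(u(t)-2\kappa_0)_+\|_{5/2,t}\le C\eps t^{-2/5}.
\end{equation}

\smallskip
\emph{Step 2: the limit $\delta\to0$.} We have
\[
\frac d{dt}\int u^2+2\int\mathcal A\nabla u\cdot\nabla u\le2\|u\|_\infty\int u^2 .
\]
Thus, for fixed $N$, $u$ is bounded in $L^2_tH^1_{loc}$ uniformly in $\delta$. By the equation, $\partial_tu$ is bounded in $L^\infty_tW^{-2,1}_{loc}$. By the Aubin--Lions lemma, a subsequence converges a.e., and weakly-$*$ at every time, to a function $u_N$ that satisfies \eqref{eq:u}. The coefficients $\mathcal A$, $\nabla a[f_\delta]$ and $f_\delta$ converge in $L^1_{loc}$. Therefore
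\[
\partial_tu_N=L_f^*u_N+u_N^2-fu_N,\qquad u_N(0)=\min(\fin,N),
\]
in the sense of Lemma~\ref{lem:comp}.

\smallskip
\emph{Step 3: the limit $N\to\infty$.} By \eqref{eq:u}, $\int_0^{\tau_1}\|u_N\|_\infty\,dt\le1+C\eps\log(2N)$. By \eqref{eq:comp2} and \eqref{eq:tail}, for each $t\le\tau_1$,
\[
\|(f-u_N)_+(t)\|_1\le C_fN^{-1/4+C\eps}.
\]
This tends to $0$ if $\eps$ is small. Along a subsequence, $f(t)\le\liminf u_N(t)$ a.e. So \eqref{eq:b1} follows from \eqref{eq:u} and Fatou's lemma.

\smallskip
\emph{Step 4: the gradient of the coefficient.} Fix $v$, and put $\lambda=\lambda_t(v)$ and $R=\sqrt{t\lambda}$. We split the integral in
\[
|\nabla A[\tilde f](v)|\le C\int\tilde f(v-z)|z|^{-2}\,dz .
\]
The region $|z|\le R$ contributes at most $CR\|f\|_\infty\le C\eps\sqrt{\lambda/t}$. By the energy bound and (W2), the region $|z|\ge r_*$ contributes at most $C_f\jv^{-2}\le C_f\sqrt\lambda$. By H\"older's inequality and (W5), the remaining region contributes at most
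\[
C\|\tilde f\|_{5/2,t}\Big(\int_{R<|z|<r_*}\frac{\lambda_t(v-z)}{|z|^{10/3}}\,dz\Big)^{3/5}\le C\eps\,t^{-2/5}\lambda^{3/5}R^{-1/5}=C\eps\sqrt{\lambda/t}.
\]
This proves \eqref{eq:b2}.
\end{proof}

\subsection{Estimate of the difference of two solutions}

\begin{prop}\label{prop:diff}
There is a universal $\theta>0$ with the following property. Let $f,g$ be weak solutions on $[0,T]$ with the same datum, and let $h=(f+g)/2$. Suppose that there are a constant $B$, bounded positive weights $\lambda_t$ and a decomposition $h=h_1+h_2$ such that, for $0<t\le T$,
\[
t\|h(t)\|_\infty\le B,\qquad\|h_1(t)\|_{L^1\cap L^\infty}\le B,\qquad A[h(t)]\ge\lambda_tI,
\]
and, for all $\varphi\in H^1(\R^3)$,
\begin{equation}\label{eq:form}
\int\lambda_t^{-1}|\nabla A[h_2]|^2\varphi^2\le\theta\int\lambda_t|\nabla\varphi|^2+\Big(\frac\theta t+B\Big)\int\varphi^2 .
\end{equation}
Then $f=g$.
\end{prop}

\begin{proof}
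Here $C_f$ may also depend on $g$ and $B$. Let $w=f-g$, $W=A[w]$ and $y(t)=\|W(t)\|_2^2$.

\smallskip
\emph{Step 1: behavior at $t=0$.} We have $\widehat W=|\xi|^{-4}(\xi\otimes\xi)\,\hat w$ and $|\hat w|\le C_f\min(|\xi|,1)$. Thus $W\in L^2$, and $\|W\|_{5/2}\le C_f$ by the Hausdorff--Young inequality.

Since $\|a[f(t)]\|_\infty\le C\|f(t)\|_\infty^{1/3}\le C_ft^{-1/3}$, and likewise for $g$, we may test \eqref{eq:weak} with $e^{-iv\cdot\xi}$. This gives $|\hat w(t,\xi)|\le C_f|\xi|^2t^{2/3}$. Hence
\begin{equation}\label{eq:start}
y(t)\le C_f\int\min(|\xi|^2t^{2/3},1)^2\,|\xi|^{-4}\,d\xi\le C_f\,t^{1/3}.
\end{equation}

\smallskip
\emph{Step 2: the energy identity.} For $t>0$, $f$ is bounded and the equation reads $\partial_tf=\nabla^2:\mathbb S[f]$, where
\[
\mathbb S[f]=fA[f]+2\nabla a[f]\otimes\nabla a[f]-|\nabla a[f]|^2I .
\]
Both $\mathbb S[f]$ and $\mathbb S[g]$ are bounded in $L^2$, locally uniformly in $t>0$. So $y$ is locally Lipschitz on $(0,T]$, and Plancherel's theorem gives $\frac12y'=-\int W:(\mathbb S[f]-\mathbb S[g])$. Also $W(t)\in H^2$.

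Write $A=A[h]$. We use $\equiv$ for equality up to a linear combination, with universal coefficients, of integrals
\begin{equation}\label{eq:R}
\int(\text{entry of }\nabla A[h])\,(\text{entry of }\nabla W)\,(\text{entry of }W).
\end{equation}
Since $\mathbb S$ is quadratic,
\[
\tfrac12y'\equiv-\int w\,A:W-\int h|W|^2 .
\]
The matrix $W$ is a Hessian, so $\partial_iW_{jk}$ is symmetric in its three indices, and $w=-\partial_k\partial_lW_{kl}$. For entries $X,Y$ of $W$, the identity
\[
\partial_lX\,\partial_iY-\partial_iX\,\partial_lY=\partial_l(X\partial_iY)-\partial_i(X\partial_lY)
\]
lets us exchange two derivatives up to terms \eqref{eq:R}. Therefore
\[
-\int w\,A:W\equiv-\int A_{ij}\,\partial_lW_{kl}\,\partial_iW_{jk}\equiv-\int A_{ij}\,\partial_iW_{kl}\,\partial_lW_{jk}=-\int A_{ij}\,\partial_iW_{kl}\,\partial_jW_{kl}.
\]
We have shown that
\begin{equation}\label{eq:energy}
\frac12y'+\int A_{ij}\,\partial_iW:\partial_jW+\int h|W|^2=\mathcal R[h],
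\end{equation}
where $\mathcal R[h]$ is a combination of terms \eqref{eq:R}. In particular, $\mathcal R$ is linear in $h$.

\smallskip
\emph{Step 3: the remainder.} By the Cauchy--Schwarz inequality and \eqref{eq:form},
\[
|\mathcal R[h_2]|\le\Big(\frac12+C\theta\Big)\int\lambda_t|\nabla W|^2+C\Big(\frac\theta t+B\Big)y .
\]
For $h_1$ we use the following identity, which is a consequence of the symmetry of $\nabla W$:
\begin{align*}
2(\partial_iW_{jk})W_{ln}={}&\partial_i(W_{jk}W_{ln})-\partial_l(W_{in}W_{jk})+\partial_j(W_{kl}W_{in})\\
&-\partial_n(W_{ij}W_{kl})+\partial_k(W_{ij}W_{ln}).
\end{align*}
It gives $|\mathcal R[h_1]|\le C\int|\nabla^2A[h_1]|\,|W|^2$. For $q\ge5$, the Calder\'on--Zygmund inequality gives $\|\nabla^2A[h_1]\|_q\le CqB$. Interpolation between $L^2$ and $L^{5/2}$ gives $\|W\|_{2q/(q-1)}^2\le C_fy^{1-5/q}$. Choosing $q=5+|\log y|$, we obtain
\[
|\mathcal R[h_1]|\le C_f\,y\,(1+|\log y|).
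\]
For $\theta$ small, \eqref{eq:energy} now yields
\[
y'\le\frac y{4t}+C_f\,y\,(1+|\log y|).
\]
The function $\tilde y=t^{-1/4}y$ satisfies $\tilde y'\le C_f(1+|\log t|)\,\tilde y\,(1+|\log\tilde y|)$, and $\tilde y(0+)=0$ by \eqref{eq:start}. Osgood's lemma gives $\tilde y=0$.
\end{proof}

We now fix $\eps$ small enough for Lemma~\ref{lem:lin} and Proposition~\ref{prop:bound}, and so that $C\eps^2\le\theta$ in \eqref{eq:b2}. Lemma~\ref{lem:weights} then determines $\eps_*$.

\section{Uniqueness}

We begin with a statement that does not use (R3).

\begin{thm}\label{thm:local}
\textup{(i)} If $\fin$ satisfies \textup{(A)}, \textup{(B)} or \textup{(C)}, then any two weak solutions with datum $\fin$ agree on some interval $[0,\tau]$ with $\tau>0$.

\textup{(ii)} Let $g$ be a weak solution on $[0,T]$ such that $g(t)$ satisfies one of \textup{(A)}, \textup{(B)}, \textup{(C)} for each $t<T$. Then $g$ is the only weak solution on $[0,T]$ with datum $g(0)$.
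\end{thm}

\begin{proof}
(i) Apply Proposition~\ref{prop:bound} to the two solutions $f$ and $g$. The weights and $\kappa_0$ are the same for both. Take
\[
h_1=\tfrac12\big(\min(f,2\kappa_0)+\min(g,2\kappa_0)\big),\qquad h_2=\tfrac12(\tilde f+\tilde g).
\]
By (W1), \eqref{eq:b1} and \eqref{eq:b2}, the hypotheses of Proposition~\ref{prop:diff} hold on a short time interval.

(ii) Let $f$ be another weak solution, and let $t_*$ be the supremum of the times up to which $f=g$. By narrow continuity, $f(t_*)=g(t_*)$. If $t_*<T$, part (i) applied at time $t_*$ gives a contradiction.
\end{proof}

Part (ii) applies to every solution with values in $L^{3/2}_3$. In particular, it applies to the solutions considered in \cite{GS}.

\begin{proof}[Proof of the Main Theorem]
By \eqref{eq:tail}, the datum has finite entropy. Let $g$ be the solution given by Lemma~\ref{lem:compact}(b). For $t>0$, $g(t)$ is bounded and so satisfies (A). By Theorem~\ref{thm:local}(ii), $g$ is the only weak solution. It therefore coincides with the $H$-solution from (R1). The bound on $t\|g(t)\|_\infty$ near $t=0$ is \eqref{eq:b1}.
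\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
(i) By (R1), $f(s)\in L^1_9\cap L^3_{-3}$ for a.e.\ $s>0$. For such $s$,
\[
\int\jv^{9/2}f(s)^{3/2}\le\Big(\int\jv^9f(s)\Big)^{3/4}\Big(\int\jv^{-9}f(s)^3\Big)^{1/4}<\infty ,
\]
so $f(s)$ satisfies (A). The restriction of $f$ to $[s,T]$ is a weak solution, and the Main Theorem shows that it is bounded away from time $s$. Since $s$ can be arbitrarily small, the first claim follows. The second follows from Theorem~\ref{thm:local}(ii).

(ii) Let $d$ be the bounded Lipschitz distance. For $n\ge1$, let $D_n(\fin)$ be the supremum of $d(f(t),g(t))$ over all $t\le n$ and all pairs of global $H$-solutions with datum $\fin$.

Let $g^{in}\in\mathcal X\cap C_c^\infty$. By (R2) and Theorem~\ref{thm:local}(ii), it has exactly one weak solution $g$. If $\fin_j\to g^{in}$ in $\mathcal X$, then the energies and entropies are bounded. By Lemma~\ref{lem:compact}(a), any choice of $H$-solutions with data $\fin_j$ converges to $g$ uniformly on $[0,n]$. Hence $D_n(\fin_j)\to0$.

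So the interior of $\{D_n<1/n\}$ contains $\mathcal X\cap C_c^\infty$, which is dense in $\mathcal X$. By Baire's theorem, the intersection of these interiors is a dense $G_\delta$ set. On it the $H$-solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hm}]
Let $f,g$ be two such solutions, and let $h=(f+g)/2$ and $\lambda=\frac12\gamma[\fin]\jv^{-3}$. By Lemma~\ref{lem:ell}, $A[h]\ge\lambda I$ for small $t$. Given $\nu>0$, choose a time-independent $h_1\in C_c^\infty$ such that $h_2=h-h_1$ satisfies $\|\jv^3h_2(t)\|_{H^{-1/2}}\le\nu$ for small $t$.

Write $\nabla K=K_0+K_1$ with $K_1=\psi\nabla K$. Since $|K_1(z)|\le C\langle z\rangle^{-2}$, we have $|K_1*h_2|\le C\jv^{-2}\|h_2\|_{L^1_2}$. Thus $\lambda^{-1}|K_1*h_2|^2$ is bounded.

Convolution with $K_0$ has a symbol in $S^{-1}_{1,0}$, so it maps $H^{-1/2}_3$ boundedly into $H^{1/2}_3\subset L^3_3$. Therefore
\[
\int\lambda^{-1}|K_0*h_2|^2\varphi^2\le\|\lambda^{-1}K_0*h_2\|_3^2\,\|\lambda^{1/2}\varphi\|_6^2\le\frac{C\nu^2}{\gamma[\fin]^2}\int\lambda\big(|\nabla\varphi|^2+\varphi^2\big).
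\]
For $\nu$ small, \eqref{eq:form} holds, and Proposition~\ref{prop:diff} gives $f=g$ on a short interval. The solutions are bounded at all positive times, so Theorem~\ref{thm:local}(ii) completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:weights}}\label{app}

In all three cases we take
\[
\lambda_\tau(v)=\omega(v)\,(|v|^2+\ell^2)^{-\sigma/2},\qquad\ell=(L\tau)^{1/\alpha},\qquad\alpha=2+\sigma .
\]
Here $\omega$ is smooth and positive, and is a constant multiple of $\jv^{\sigma-3}$ for large $|v|$. In cases (A) and (B) we set $\sigma=0$ and $L=1$. In case (C) we may assume $\sigma\le1/6$. Property (W2) is then immediate.

By Lemma~\ref{lem:ell}(a),
\begin{equation}\label{eq:far}
A[f(t)]\ge\tfrac12\gamma[\fin]\jv^{-3}I\qquad\text{for small }t .
\end{equation}
We first choose $\omega$ and prove (W1), (W4) and \eqref{eq:tail} case by case. Then we prove (W3) and (W5).

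\smallskip
\noindent\emph{Case} (A). Take $\omega=\frac12\gamma[\fin]\jv^{-3}$. Then (W1) is \eqref{eq:far}. For $\kappa_0$ large and $b=C\eps_*^{2/3}$,
\begin{equation}\label{eq:weaktype}
\int_{\{\fin>\kappa\}}\omega^{-3/2}\,dv\le(b/\kappa)^{3/2}\qquad\text{for all }\kappa\ge\kappa_0 .
\end{equation}
Since $\omega$ is bounded, this implies \eqref{eq:tail}. Let $g_1=\min((\fin-\kappa_0)_+,b/\tau)$, and let $g_2$ be the rest. The layer-cake formula gives
\[
\|g_1\|_{5/2,\tau}\le Cb\,\tau^{-2/5},\qquad\|g_2\|_{5/4,\tau}\le Cb\,\tau^{1/5}.
\]
This is (W4) when $b$ is small.

\smallskip
\noindent\emph{Case} (B). For $\kappa\ge2M$, the set $\{\fin>\kappa\}$ lies in $B_r$ with $r=\sqrt{2M/\kappa}$.

Suppose first that $\xi\cdot A[\fin](0)\xi<\infty$ for some unit vector $\xi$. Separating the cone $|v\times\xi|\le\vartheta|v|$ from its complement gives
\[
|\{\fin>\kappa\}|\le C\vartheta^2r^3+\frac r{\kappa\vartheta^2}\int_{B_r}\frac{|v\times\xi|^2}{|v|^3}\fin\,dv .
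\]
Multiply by $\kappa^{3/2}$, let $\kappa\to\infty$, and then let $\vartheta\to0$. This shows that (A) holds.

Otherwise $\xi\cdot A[\fin](0)\xi=\infty$ for every unit vector $\xi$. Fix a large $\Lambda$. By Lemma~\ref{lem:ell}(b), there are $\rho,r_1>0$ such that $A^\rho[\fin]>\Lambda I$ on $\overline B_{2r_1}$. By continuity, $A[f(t)]\ge\Lambda I$ there for small $t$. Choose $\omega\le\Lambda$ with $\omega=\Lambda$ on $B_{r_1}$ and $\omega\le\frac12\gamma[\fin]\jv^{-3}$ outside $B_{2r_1}$. Then (W1) holds, and \eqref{eq:weaktype} holds with $b=CM/\Lambda$. We conclude as in case (A).

\smallskip
\noindent\emph{Case} (C). For small $r$ we have $\int(\fin-Mr^{-\alpha})_+\le CMr^{1-\sigma}$. This gives \eqref{eq:tail}, since $(1-\sigma)/\alpha\ge1/4$. Together with \eqref{eq:level}, it gives $\int_{B_r(x)}f(t)\le CMr^{1-\sigma}$ for all $x$ when $r$ is small and $2Mt\le r^\alpha$. Summing over dyadic shells, we find $r_2\in(0,r_0)$, depending only on $\fin$, such that
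\begin{equation}\label{eq:mass}
\int_{B_r(x)}f(t)\le CMr^{1-\sigma},\qquad\int\frac{f(t,v_*)\,dv_*}{r+|x-v_*|}\le\frac{CM}\sigma\,r^{-\sigma}
\end{equation}
for all $x$ and all $(2Mt)^{1/\alpha}\le r\le r_2$. The same bounds hold for $f_\delta$.

Set $L=C_1M/\sigma$, where $C_1\ge2$ is a large universal constant. Fix a nonzero $\zeta\in C_c^\infty(\{\frac12<|v|<1\})$ with $0\le\zeta\le1$. For $\ell\le r\le r_2$, let $u=mr^{-\alpha}\zeta(v/r)$, so that $u\le\fin$. This time-independent function satisfies the hypothesis of Lemma~\ref{lem:comp} with $S=-A[f]:\nabla^2u-fu$. By \eqref{eq:mass}, for $t\le\tau$,
\[
\|S(t)\|_1\le Cmr^{-\alpha}\Big(r^{-2}\int_{B_r}a[f]+\int_{B_r}f\Big)\le\frac{CM}{\sigma r^\alpha}\,m\,r^{1-\sigma}.
\]
The difference $\|(u-f)_+\|_1-\|(f-u)_+\|_1$ is constant in time. So \eqref{eq:comp} gives
\[
\|(u-f(t))_+\|_1\le\frac C{C_1}\,m\,r^{1-\sigma}\qquad\text{for }t\le\tau .
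\]
For $|v|\le r/4$, $|\xi|=1$ and $C_1$ large, it follows that
\[
\int_{r/2<|v_*|<r}\xi\cdot K(v-v_*)\xi\;f(t,v_*)\,dv_*\ge\xi\cdot A[u](v)\xi-\frac Cr\|(u-f(t))_+\|_1\ge c\,m\,r^{-\sigma}.
\]
Let $r_1=2^{-1/\sigma}r_2/12$, and suppose that $|v|\le2r_1$ and $\ell\le r_1$. Add these inequalities over the disjoint shells with $r=2^{j+2}(|v|+\ell)$, $0\le j\le1/\sigma$. We obtain
\[
A[f(t)](v)\ge\frac{c_1m}\sigma\,(|v|^2+\ell^2)^{-\sigma/2}I\qquad\text{for }t\le\tau,
\]
with a universal $c_1\in(0,1]$. Choose $\omega\le c_1m/\sigma$, with equality on $B_{r_1}$, and with $\omega|v|^{-\sigma}\le\frac12\gamma[\fin]\jv^{-3}$ outside $B_{2r_1}$. Together with \eqref{eq:far}, this gives (W1).

For $\kappa_0$ large, $(\fin-\kappa_0)_+\le M|v|^{-\alpha}1_{B_{r_1}}$. Let $g_1$ and $g_2$ be its restrictions to $|v|>\ell$ and $|v|\le\ell$. On $B_{r_1}$ we have $\lambda_\tau^{-3/2}\le C(\sigma/m)^{3/2}(|v|+\ell)^{3\sigma/2}$. Since $\ell^\alpha=C_1M\tau/\sigma$, it follows that
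\begin{align*}
\|g_1\|_{5/2,\tau}&\le CM(\sigma/m)^{3/5}\ell^{-2\alpha/5}\le C\sigma(M/m)^{3/5}\tau^{-2/5},\\
\|g_2\|_{5/4,\tau}&\le CM(\sigma/m)^{6/5}\ell^{\alpha/5}\le C\sigma(M/m)^{6/5}\tau^{1/5}.
\end{align*}
As $\sigma\le\eps_*(m/M)^2$, this is (W4) for $\eps_*$ small.

\smallskip
\noindent\emph{Proof of} (W3). In the following bounds, the terms containing $B_{r_1}$ occur only in case (C):
\[
w_\tau\le\frac{C\sigma\,1_{B_{r_1}}}{(|v|+\ell)^2}+\frac{C_f}{\jv^2},\qquad\frac{w_\tau}{\lambda_\tau}\le\frac{C\sigma^2}m\,\frac{1_{B_{r_1}}}{(|v|+\ell)^{2-\sigma}}+C_f\jv .
\]
Split $a[f_\delta]=a'+a''$, where $a''$ is the contribution of $|v-v_*|\le\ell$.

For small $\tau$ we have $a'+3\le C/\ell$. In case (C), \eqref{eq:mass} also gives $a'+3\le CM\ell^{-\sigma}/\sigma$. Hence $(a'+3)w_\tau$ is at most $C_f/\ell$, plus $CM\ell^{-\alpha}$ in case (C). Both terms are at most $C/\tau$ for small $\tau$.

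Let $V=a''w_\tau$, so that $\|V\|_{3/2,\tau}=\|V/\lambda_\tau\|_{3/2}$. The kernel $|z|^{-1}1_{\{|z|\le\ell\}}$ has $L^{3/2}$ norm $C\ell$. Minkowski's inequality therefore bounds $\|V\|_{3/2,\tau}$ by $C_f\ell$, plus, in case (C),
\[
\frac{C\sigma^2}m\,\ell\int_{B_{2r_1}}\frac{f_\delta\,dv}{(|v|+\ell)^{2-\sigma}}\le\frac{C\sigma^2M}m .
\]
The last inequality uses \eqref{eq:mass} on dyadic shells. The total is at most $\eps$ when $\eps_*$ and $\tau$ are small.

\smallskip
\noindent\emph{Proof of} (W5). Since $\nabla\log\omega$ is bounded, there is $r_*>0$ such that $\omega(v_*)\le2\omega(v)$ for $|v-v_*|\le r_*$. For such $v$ and $v_*$,
\[
\lambda_\tau(v_*)\le2\lambda_\tau(v)\big(1+|v-v_*|/\ell\big)^\sigma .
\]
This settles cases (A) and (B). In case (C) it remains to note that $\tau\lambda_\tau\le\tau m\ell^{-\sigma}/\sigma\le\ell^2$ and $\sigma\le1/6$. \qed

\end{document}
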